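\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\gamma}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}
\baselineskip = 14pt

\title[Unconditional uniqueness without normal forms]
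{The modulated KdV equation:\\
unconditional uniqueness without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the periodic Korteweg-de Vries equation (KdV) whose
dispersion is modulated by a $(\rho,\gamma)$-irregular path,
$\gamma>\frac12$. Gubinelli, Li, Li, and Oh used a normal form
reduction to prove unconditional well-posedness in $H^s(\mathbb T)$,
$s\ge0$, and nonlinear smoothing for $\rho>\frac54$. We give a short,
self-contained proof of their theorem. We measure each Fourier
coefficient by its $2$-variation in time. The chain rule then places
every $C_tL^2_x$-solution in a space of negative regularity, where a
single bilinear estimate gives uniqueness. The same estimate gives
existence and smoothing. The proof needs only $\rho>\frac34$, so it
covers Brownian modulation, which the normal form argument does not.
It also applies to the modulated Benjamin-Ono and quadratic derivative
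Schr\"odinger equations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The modulated KdV equation}

Let $w$ be a continuous real-valued function of time with $w(0)=0$.
This paper concerns the modulated Korteweg-de Vries equation (KdV) on
$\T=\R/(2\pi\Z)$:
\begin{equation}\label{kdv}
\dt u+\dx^3u\cdot\dt w=\dx u^2,\qquad u|_{t=0}=u_0.
\end{equation}
Put $U^w(t)=e^{-w(t)\dx^3}$. By a \emph{solution} on $[0,\tau]$ we mean
any $u\in C([0,\tau];L^2(\T))$ for which
\begin{equation}\label{mild}
u(t)=U^w(t)u_0+U^w(t)\int_0^tU^w(t')^{-1}\dx u^2(t')\,dt'
\end{equation}
holds in $H^{-2}(\T)$. As in \cite{CGLLO,GLLO}, data and solutions are
taken to have mean zero.\footnote{By \eqref{mild}, the mean $\alpha$ of
a real-valued solution is constant, and $u(t,x-2\alpha t)-\alpha$ is a
solution with mean zero.}
Following Kato \cite{Kato}, well-posedness in $H^s(\T)$ is called
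\emph{unconditional} if solutions are unique in all of
$C([0,\tau];H^s(\T))$.

\subsection{Irregularity of the modulation}

Our hypothesis on $w$ comes from the works of Catellier and Gubinelli
\cite{CaG} and of Chouk and Gubinelli \cite{CG}.

\begin{definition}
Let $\rho>0$ and $0<\g<1$. The path $w$ is
\emph{$(\rho,\g)$-irregular} on $[0,T]$ if, for some $K<\infty$,
\begin{equation}\label{irr}
\bigg|\int_r^te^{iaw(t')}dt'\bigg|\le K\jb{a}^{-\rho}(t-r)^\g
\qquad\text{for all $a\in\R$ and $0\le r<t\le T$.}
\end{equation}
It is $(\rho,\g)$-irregular on $\R_+$ if this holds for every $T>0$,
with $K=K(T)$.
\end{definition}

Chouk, Gubinelli, Li, Li, and Oh \cite{CGLLO} solved \eqref{kdv} for
such modulations by nonlinear Young integration, and Robert \cite{Rob}
treated a general class of non-resonant equations in spaces of
$U^2$-$V^2$ type. Both works prove uniqueness among solutions with some
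extra regularity in time. Gubinelli, Li, Li, and Oh removed this
restriction by adapting the normal form method of Babin, Ilyin, and
Titi~\cite{BIT}.

\begin{oldtheorem}[{\cite[Theorem 1.4]{GLLO}}]\label{THM:A}
Let $\rho>\frac54$, $\frac12<\g<1$, and $s\ge0$. If $w$ is
$(\rho,\g)$-irregular on $[0,T]$ \textup{(}on $\R_+$,
respectively\textup{)}, then \eqref{kdv} is unconditionally locally
\textup{(}globally, respectively\textup{)} well-posed in $H^s(\T)$.
On the interval $[0,\tau]$ of local existence, $u-U^wu_0$ lies in
$C([0,\tau];H^{s_0}(\T))$ whenever $s<s_0<s+2\rho-\frac52$.
\end{oldtheorem}

\subsection{Unconditional uniqueness of modulated dispersive PDEs}

Our purpose is to give a simpler proof of Theorem \ref{THM:A}. With no
additional work, it yields the following stronger statement. The KdV
unknown is normally real-valued, but the local theory below also allows
complex values.

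\begin{theorem}\label{THM:1}
Let $\rho>\frac34$, $\frac12<\g<1$, and $s\ge0$, and suppose that $w$
is $(\rho,\g)$-irregular on $[0,T]$.

\smallskip\noindent
\textup{(i) (unconditional well-posedness).}
Two solutions to \eqref{kdv} with the same initial data agree on any
interval $[0,T_0]\subset[0,T]$ on which both are defined. For each
$R>0$ there is $\tau\in(0,T]$ such that every $u_0\in H^s(\T)$ with
$\|u_0\|_{L^2}\le R$ gives rise to a solution
$u\in C([0,\tau];H^s(\T))$, and $u_0\mapsto u$ is Lipschitz on
$H^s$-bounded sets of such data. For real-valued data, the $L^2$-norm
is conserved and we may take $\tau=T$. In particular, \eqref{kdv} is
unconditionally globally well-posed in real-valued $H^s(\T)$ when $w$
is $(\rho,\g)$-irregular on $\R_+$.

\smallskip\noindent
\textup{(ii) (nonlinear smoothing).}
The solution in Part \textup{(i)} satisfies
\[
u-U^wu_0\in C([0,\tau];H^{s_0}(\T))
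\qquad\text{for every }s_0<s+2\rho-\tfrac32.
\]
\end{theorem}

For each $\rho<\frac1{2H}$ there is $\g\in(\frac12,1)$ such that
fractional Brownian motion of Hurst index $H\in(0,1)$ is almost surely
$(\rho,\g)$-irregular on $\R_+$; see \cite[Theorem 1.4]{CaG}. We thus
obtain the following consequence.

\begin{corollary}
Let $w$ be a fractional Brownian motion of Hurst index $0<H<\frac23$.
Almost surely, \eqref{kdv} is unconditionally globally well-posed in
real-valued $H^s(\T)$ for all $s\ge0$.
\end{corollary}

Theorem \ref{THM:A} gives this for $H<\frac25$. Brownian motion
requires $\rho<1$, where the trilinear estimate behind the normal form
argument is false; see \cite[Remark 1.6\,(ii)]{GLLO}.

The same proof handles the modulated Benjamin-Ono equation (BO) and the
modulated derivative nonlinear Schr\"odinger equation (dNLS):
\begin{align}
\dt u-\mathcal H\dx^2u\cdot\dt w&=\dx u^2,\label{BO}\\
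i\dt u+\dx^2u\cdot\dt w&=\dx u^2.\label{dNLS}
\end{align}
Here $\mathcal H$ has symbol $-i\operatorname{sgn}(n)$. Solutions are
again defined by the Duhamel formula, now with
$U^w(t)=e^{w(t)\mathcal H\dx^2}$ and $U^w(t)=e^{iw(t)\dx^2}$,
respectively.

\begin{theorem}\label{THM:2}
Theorem \ref{THM:1} holds for \eqref{BO} if its conditions on $\rho$
and $s_0$ are replaced by $\rho>\frac32$ and $s_0<s+\rho-\frac32$.
The same is true for \eqref{dNLS}, without the assertions on
real-valued data.
\end{theorem}

This contains \cite[Theorems 1.8 and 1.10]{GLLO}, where $\rho>\frac52$
is assumed.

\subsection{Idea of the proof}

Let $\uu(t)=U^w(t)^{-1}u(t)$ be the interaction representation of $u$,
and denote its Fourier coefficients by $\uu_n(t)$,
$n\in\Z_*=\Z\setminus\{0\}$. By \eqref{irr} and a classical inequality
of Young \cite{Young}, the integral $\int e^{iaw}f\,dt$ gains a factor
$\jb{a}^{-\rho}$ as soon as the scalar function $f$ has finite
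$2$-variation. For an arbitrary solution, the equation gives
$|\dt\uu_n|\les|n|$. The $2$-variation amounts to only half a time
derivative, and the chain rule bounds that of $\uu_n$ by a multiple of
$\big(|n|\int|\uu_n|\,dt\big)^{1/2}$. After multiplication by
$|n|^{-\rho}$, this is square summable if $\rho>\frac34$. Since the KdV
phase is $a=-3nn_1n_2$, the gain $\jb{a}^{-\rho}$ supplies exactly this
weight to each factor of the nonlinearity. Hence the difference of any
two solutions can be estimated directly from \eqref{mild}.

\begin{remark}
The strategy of placing an arbitrary $L^2$-solution in an auxiliary
space of negative regularity, and proving uniqueness there, is due to
Zhou \cite{Zhou}. He used $X^{s,b}$-spaces for the unmodulated KdV on
$\R$; see \cite{GOT} for a recent stochastic version. The $2$-variation
was brought into dispersive equations by Koch and Tataru (see, for
example, \cite{KT}), and into the modulated setting by Robert
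\cite{Rob}. Our norm is a variant of the $Y^s$-norm of Herr, Tataru,
and Tzvetkov \cite{HTT}, though we need nothing beyond its definition.
Lemma \ref{LEM:bi} is a counterpart of \cite[Proposition 4.1]{CGLLO},
where the regularity $-\rho$ and the threshold $\rho>\frac34$ already
appear. Existence and smoothing (with an even larger gain) are known
from \cite{CGLLO} throughout the range of Theorem \ref{THM:1}. What is
new in that theorem is the proof, and the unconditional uniqueness for
$\frac34<\rho\le\frac54$.
\end{remark}

\subsection{Comparison with the normal form approach}

The proof in \cite{GLLO} derives from \eqref{mild} a second equation
with a cubic term, and justifies the derivation for $L^2$-solutions.
That equation is solved by means of a trilinear estimate and a bilinear
estimate quoted from \cite{CGLLO}. To see that its solution also solves
\eqref{mild}, and to continue it globally, the proof invokes the
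well-posedness theory of \cite{CGLLO}, which rests on nonlinear Young
integration.

We work with \eqref{mild} alone, and all time integrals are ordinary
integrals of continuous functions. There is no second equation, no
trilinear estimate, and no splitting into frequency regions. The proofs
of Theorems \ref{THM:1} and \ref{THM:2} quote no result from the
literature: the two scalar inequalities they use are proved in
Section~\ref{SEC:2}. We do not discuss the numerical scheme or the
cubic Schr\"odinger equation, which are also considered in \cite{GLLO}.

\section{Notations and preliminary tools}\label{SEC:2}

We fix $\frac12<\g<1$ and a path $w$ satisfying \eqref{irr}, and let
$0<\tau\le T$. The constants implicit in $\les$ depend only on
$\rho,\g,s,s_0$. All frequencies range over $\Z_*$, and we use the norm
$\|f\|_{H^s}^2=\sum_n|n|^{2s}|\ft f(n)|^2$.

The $2$-variation of $f:[0,\tau]\to\mathbb C$ on an interval
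$I\subset[0,\tau]$ is
\[
[f]_I=\sup_{t_0<\dots<t_N\text{ in }I}
\bigg(\sum_{j=1}^N|f(t_j)-f(t_{j-1})|^2\bigg)^{\frac12},
\qquad [f]=[f]_{[0,\tau]}.
\]
Let $V$ be the Banach space of continuous $f$ with
$\|f\|_V=\|f\|_{L^\infty}+[f]<\infty$. Since
$[fg]\le\|f\|_{L^\infty}[g]+[f]\|g\|_{L^\infty}$, we have
\begin{equation}\label{alg}
\|fg\|_V\le\|f\|_V\|g\|_V.
\end{equation}
For $s\in\R$, let $Y^s$ be the Banach space of
$\uu(t,x)=\sum_n\uu_n(t)e^{inx}$, $\uu_n\in V$, with
\[
\|\uu\|_{Y^s}=\bigg(\sum_n|n|^{2s}\|\uu_n\|_V^2\bigg)^{\frac12}<\infty.
\]
The Fourier series of such a function converges in $H^s$ uniformly in
$t$, so $Y^s$ embeds continuously in $C([0,\tau];H^s(\T))$. For
functions independent of $t$, the $Y^s$- and $H^s$-norms agree.

\begin{lemma}\label{LEM:chain}
If $f\in C^1([0,\tau];\mathbb C)$, then
$[f]^2\le4\int_0^\tau|f||f'|\,dt$.
\end{lemma}

\begin{proof}
The integral of $|y|$ over an interval of length $\ell$ is at least
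$\ell^2/4$. Thus, for real $f$,
\[
|f(t)-f(r)|^2\le4\bigg|\int_{f(r)}^{f(t)}|y|\,dy\bigg|
\le4\int_r^t|f||f'|\,dt'.
\]
For $f=f_1+if_2$, add the bounds for $f_1$ and $f_2$ and use
$|f_1f_1'|+|f_2f_2'|\le|f||f'|$. Now sum over a partition.
\end{proof}

The second lemma is a special case of Young's inequality \cite{Young}.
We prove it by the bisection argument familiar from the sewing lemma
\cite{Gub,FP}.

\begin{lemma}\label{LEM:Y}
Let $a\in\R$, $f\in V$, and $F(t)=\int_0^te^{iaw(t')}f(t')\,dt'$. Then
\[
\|F\|_V\les K\tau^\g\jb{a}^{-\rho}\|f\|_V.
\]
\end{lemma}

\begin{proof}
Put $A=K\jb{a}^{-\rho}$. For $I=[r,t]$, let
$E_I=\int_Ie^{iaw}(f-f(r))\,dt'$. As $|E_I|\le|I|[f]_I$, there is a
least constant $M\in[0,\infty)$ such that $|E_I|\le M|I|^\g[f]_I$ for
all $I\subset[0,\tau]$. If $I_-=[r,m]$ and $I_+=[m,t]$ are the two
halves of $I$, then
\[
E_I=E_{I_-}+E_{I_+}+(f(m)-f(r))\int_{I_+}e^{iaw}dt'.
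\]
Since $[f]_{I_-}^2+[f]_{I_+}^2\le[f]_I^2$, we have
$[f]_{I_-}+[f]_{I_+}\le\sqrt2\,[f]_I$. Together with \eqref{irr}, this
gives $M\le2^{-\g}(\sqrt2M+A)$. As $\g>\frac12$, it follows that
$M\les A$. Hence,
\[
|F(t)-F(r)|\le|f(r)|\,A|I|^\g+|E_I|\les A|I|^\g\|f\|_V.
\]
The claim follows, because $F(0)=0$ and
$\sum_j|I_j|^{2\g}\le\tau^{2\g}$ for any partition $\{I_j\}$ of
$[0,\tau]$.
\end{proof}

\section{Modulated KdV}\label{SEC:3}

In this section $\rho>\frac34$, which is to say that
\begin{equation}\label{l2}
\big\{|n|^{1-2\rho}\big\}_{n\in\Z_*}\in\ell^2.
\end{equation}
For $n=n_1+n_2$, the resonance function
$\Xi=-n^3+n_1^3+n_2^3=-3nn_1n_2$ satisfies
\begin{equation}\label{res}
\jb{\Xi}^{-\rho}\le|nn_1n_2|^{-\rho}.
\end{equation}
Define a symmetric bilinear map $B$ by
\begin{equation}\label{B}
B(\uu,\vv)_n(t)=in\sum_{n=n_1+n_2}\int_0^t
e^{i\Xi w(t')}\uu_{n_1}(t')\vv_{n_2}(t')\,dt'.
\end{equation}
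For $\uu,\vv\in C([0,\tau];L^2(\T))$, the sum and the integral may be
interchanged, by the Cauchy-Schwarz inequality and Fubini's theorem.
Taking Fourier coefficients in \eqref{mild}, we see that
$u\in C([0,\tau];L^2(\T))$ is a solution if and only if
$\uu=(U^w)^{-1}u$ satisfies
\begin{equation}\label{fix}
\uu=u_0+B(\uu,\uu)
\end{equation}
at each frequency. Solutions can be restarted and concatenated at any
time $t_0$, using the modulation $w(t_0+\cdot)-w(t_0)$, which satisfies
\eqref{irr} on $[0,T-t_0]$ with the same $K$.

We first show that every solution has its interaction representation in
$Y^{-\rho}$.

\begin{lemma}\label{LEM:auto}
Let $u$ be a solution with $\|u(t)\|_{L^2}\le R$ on $[0,\tau]$. Then
\[
\|\uu\|_{Y^{-\rho}}\les R+\tau^{\frac12}R^{\frac32}.
\]
\end{lemma}

\begin{proof}
By \eqref{mild}, each $\uu_n$ is $C^1$, with
$|\dt\uu_n|=|n||\ft{u^2}(n)|\le|n|R^2$. Lemma \ref{LEM:chain}, the
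Cauchy-Schwarz inequality, and \eqref{l2} give
\[
\sum_n|n|^{-2\rho}[\uu_n]^2
\le4R^2\int_0^\tau\sum_n|n|^{1-2\rho}|\uu_n(t)|\,dt\les\tau R^3.
\]
It remains to note that $\|\uu_n\|_V\le|\uu_n(0)|+2[\uu_n]$.
\end{proof}

Next, we show that $B$ is bounded down to this regularity.

\begin{lemma}\label{LEM:bi}
Let $s\ge-\rho$ and $s_0<s+2\rho-\frac32$; in particular, $s_0=s$ is
allowed. For $\uu,\vv\in Y^s$, the series \eqref{B} converges
absolutely in $V$, and
\[
\|B(\uu,\vv)\|_{Y^{s_0}}\les K\tau^\g
\big(\|\uu\|_{Y^s}\|\vv\|_{Y^{-\rho}}
+\|\uu\|_{Y^{-\rho}}\|\vv\|_{Y^s}\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{LEM:Y}, \eqref{alg}, and \eqref{res} to each term of
\eqref{B}. Then use $|n|^{s+\rho}\les|n_1|^{s+\rho}+|n_2|^{s+\rho}$ and
the Cauchy-Schwarz inequality. For every $n$, we obtain
\begin{align*}
|n|^{s+2\rho-1}\|B(\uu,\vv)_n\|_V
&\les K\tau^\g\sum_{n=n_1+n_2}\frac{|n|^{s+\rho}}{|n_1n_2|^\rho}
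\|\uu_{n_1}\|_V\|\vv_{n_2}\|_V\\
&\les K\tau^\g\big(\|\uu\|_{Y^s}\|\vv\|_{Y^{-\rho}}
+\|\uu\|_{Y^{-\rho}}\|\vv\|_{Y^s}\big).
\end{align*}
Multiply by $|n|^{s_0-s-2\rho+1}$, which is square summable, and take
the $\ell^2$-norm.
\end{proof}

The main theorem follows from these two lemmas.

\begin{proof}[Proof of Theorem \ref{THM:1}]
(i) We proceed in three steps.

\medskip\noindent
$\bullet$ \textbf{Step 1: Unconditional uniqueness.}
Let $u$ and $v$ be solutions on $[0,T_0]$ with the same initial data,
both bounded by $R$ in $L^2$, and let $\tau\le\min(T_0,1)$. By
\eqref{fix}, $\uu-\vv=B(\uu+\vv,\uu-\vv)$. Lemma \ref{LEM:auto} and
Lemma \ref{LEM:bi} with $s_0=s=-\rho$ give
\[
\|\uu-\vv\|_{Y^{-\rho}}
\les K\tau^\g\big(R+R^{\frac32}\big)\|\uu-\vv\|_{Y^{-\rho}}<\infty.
\]
Thus $u=v$ on $[0,\tau]$ once $\tau$ is small in terms of $K$ and $R$.
Finitely many restarts cover $[0,T_0]$.

\medskip\noindent
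$\bullet$ \textbf{Step 2: Local existence and Lipschitz dependence.}
Fix an $H^s$-bounded set of data with $\|u_0\|_{L^2}\le R$, and choose
$\lambda>0$ such that $\lambda\|u_0\|_{H^s}\le R$ on this set. Equip
$Y^s$ with the equivalent norm
$\|\cdot\|_Z=\|\cdot\|_{Y^0}+\lambda\|\cdot\|_{Y^s}$, so that
$\|u_0\|_Z\le2R$. Since $\|\cdot\|_{Y^{-\rho}}\le\|\cdot\|_{Y^0}$,
Lemma \ref{LEM:bi} at the regularities $0$ and $s$ gives
\[
\|B(\uu,\vv)\|_Z\le CK\tau^\g\|\uu\|_Z\|\vv\|_Z,
\]
with $C$ independent of $\lambda$. Choose $\tau\in(0,T]$ with
$12CK\tau^\g R\le1$. Then $\uu\mapsto u_0+B(\uu,\uu)$ maps the ball
$\{\|\uu\|_Z\le3R\}$ into itself with Lipschitz constant at most
$\frac12$. Its fixed point satisfies \eqref{fix}, so
$u=U^w\uu\in C([0,\tau];H^s(\T))$ is a solution. The fixed points for
data $u_0$ and $v_0$ satisfy $\|\uu-\vv\|_Z\le2\|u_0-v_0\|_Z$, which
gives the Lipschitz dependence. Note that $\tau$ depends on the data
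only through $R$.

\medskip\noindent
$\bullet$ \textbf{Step 3: Conservation and global existence.}
Let $u_0$ be real-valued. Then $\overline u$ is a solution with the
same data, so $u$ is real-valued by Step 1, and
$\overline{\uu_n}=\uu_{-n}$. Integrate
$\dt|\uu_n|^2=2\operatorname{Re}(\uu_{-n}\dt\uu_n)$ in time, insert
\eqref{fix}, and sum over $n=-n_3$. This gives
\begin{equation}\label{cons}
\|u(t)\|_{L^2}^2-\|u_0\|_{L^2}^2
=2\sum_{n_3}\ \sum_{n_1+n_2=-n_3}n_3\operatorname{Im}S_{n_1,n_2,n_3},
\end{equation}
where
\[
S_{n_1,n_2,n_3}=\int_0^te^{i(n_1^3+n_2^3+n_3^3)w}\,
\uu_{n_1}\uu_{n_2}\uu_{n_3}\,dt'.
\]
By Lemma \ref{LEM:Y}, \eqref{alg}, \eqref{res}, and
$|n_3|\le2|n_1n_2|$, we have
\[
|n_3S_{n_1,n_2,n_3}|\les K\tau^\g|n_3|^{1-2\rho}
\prod_{j=1}^3\|\uu_{n_j}\|_V.
\]
Since $\uu\in Y^0$, the Cauchy-Schwarz inequality in $n_1$ and then in
$n_3$, with \eqref{l2}, shows that the double series in \eqref{cons}
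converges absolutely. As $S$ is symmetric in its indices, we may
replace the factor $n_3$ by $\frac13(n_1+n_2+n_3)=0$. Hence the
$L^2$-norm is conserved. We can therefore repeat Step 2 with the same
$R$, and we reach time $T$ after finitely many steps, retaining
Lipschitz dependence. If $w$ is irregular on $\R_+$, then $T$ is
arbitrary.

\medskip\noindent
(ii) On the interval of Step 2, Lemma \ref{LEM:bi} gives
$B(\uu,\uu)\in Y^{s_0}$, and so $u-U^wu_0=U^wB(\uu,\uu)$ is continuous
in $H^{s_0}(\T)$. For the same reason, $\uu-\uu(t_j)$ is continuous in
$H^{s_0}(\T)$ on each interval $[t_j,t_{j+1}]$ used in Step 3. Adding
these increments proves the claim on $[0,T]$ for real-valued data.
\end{proof}

\section{Modulated BO and dNLS}

Only the lower bound on the resonance function has to be checked.

\begin{proof}[Proof of Theorem \ref{THM:2}]
Equation \eqref{BO} takes the form \eqref{B}--\eqref{fix} with
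\[
\Xi=|n_1|n_1+|n_2|n_2+|n_3|n_3,\qquad n_3=-n.
\]
Two of $n_1,n_2,n_3$ have the same sign. If their absolute values are
$k$ and $\ell$, then the third has the opposite sign and absolute value
$k+\ell$, so $|\Xi|=2k\ell$. Equation \eqref{dNLS} takes the same form
with $\Xi=2n_1n_2$ and with $n$ in place of the factor $in$; here we
put $k=|n_1|$ and $\ell=|n_2|$. In both cases,
\[
|nn_1n_2|\le k\ell(k+\ell)\le2k^2\ell^2\le\Xi^2,
\qquad\text{and hence}\qquad
\jb{\Xi}^{-\rho}\le|nn_1n_2|^{-\rho/2}.
\]

Outside Step 3, Section \ref{SEC:3} uses $\Xi$ only through
\eqref{res} and its symmetry in $n_1,n_2$. It therefore applies to both
equations, with $\frac\rho2>\frac34$ replacing $\rho$ in all the
frequency weights. Step 3 also uses that the equation is invariant
under complex conjugation and that $\Xi$ is symmetric in
$n_1,n_2,n_3$. Both properties hold for \eqref{BO}.
\end{proof}

\begin{thebibliography}{99}

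\bibitem{BIT}
A.~Babin, A.~Ilyin, E.~Titi,
{\it On the regularization mechanism for the periodic Korteweg-de Vries
equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{CaG}
R.~Catellier, M.~Gubinelli,
{\it Averaging along irregular curves and regularisation of ODEs},
Stochastic Process. Appl. 126 (2016), 2323--2366.

\bibitem{CG}
K.~Chouk, M.~Gubinelli,
{\it Nonlinear PDEs with modulated dispersion I: Nonlinear
Schr\"odinger equations},
Comm. Partial Differential Equations 40 (2015), 2047--2081.

\bibitem{CGLLO}
K.~Chouk, M.~Gubinelli, G.~Li, J.~Li, T.~Oh,
{\it Nonlinear PDEs with modulated dispersion II: Korteweg-de Vries
equation}, arXiv:1406.7675.

\bibitem{FP}
D.~Feyel, A.~de La Pradelle,
{\it Curvilinear integrals along enriched paths},
Electron. J. Probab. 11 (2006), 860--892.

\bibitem{GOT}
D.~Greco, T.~Oh, K.~Tsugawa,
{\it Unconditional well-posedness of the stochastic Korteweg-de Vries
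equation on the real line}, arXiv:2607.07624.

\bibitem{Gub}
M.~Gubinelli,
{\it Controlling rough paths}, J. Funct. Anal. 216 (2004), 86--140.

\bibitem{GLLO}
M.~Gubinelli, G.~Li, J.~Li, T.~Oh,
{\it Nonlinear PDEs with modulated dispersion IV: normal form approach
and unconditional uniqueness}, Peking Math. J. (2026),
doi:10.1007/s42543-026-00123-8; arXiv:2505.24270.

\bibitem{HTT}
S.~Herr, D.~Tataru, N.~Tzvetkov,
{\it Global well-posedness of the energy-critical nonlinear
Schr\"odinger equation with small initial data in $H^1(\T^3)$},
Duke Math. J. 159 (2011), 329--349.

\bibitem{Kato}
T.~Kato,
{\it On nonlinear Schr\"odinger equations. II. $H^s$-solutions and
unconditional well-posedness}, J. Anal. Math. 67 (1995), 281--306.

\bibitem{KT}
H.~Koch, D.~Tataru,
{\it A priori bounds for the 1D cubic NLS in negative Sobolev spaces},
Int. Math. Res. Not. (2007), no. 16, Art. ID rnm053.

\bibitem{Rob}
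T.~Robert,
{\it Regularization by noise for some strongly non-resonant modulated
dispersive PDEs}, arXiv:2410.23051.

\bibitem{Young}
L.C.~Young,
{\it An inequality of the H\"older type, connected with Stieltjes
integration}, Acta Math. 67 (1936), 251--282.

\bibitem{Zhou}
Y.~Zhou,
{\it Uniqueness of weak solution of the KdV equation},
Internat. Math. Res. Notices (1997), no. 6, 271--283.

\end{thebibliography}

\end{document}
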